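# Local presentations for endomorphism algebras of quantum tensor spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer and Zhang proved that, for the 3-dimensional simple $U_q(\mathfrak{sl}_2)$-module $V$, all relations in $\operatorname{End}(V^{\otimes r})$ follow from relations on four tensor factors. We prove this for the module of every highest weight $d$, over any ring in which $[2d]!$ is invertible. Four is optimal for $d\ge2$. For generic $q$ we give an explicit presentation with a single four-strand relation. We also prove that, for every finite-dimensional module of every quantum group $U_q(\mathfrak g)$, generators and relations on a bounded number of factors suffice.

## 1. Introduction

Let $V$ be a module for a quantum group $U$. Write $V^n=V^{\otimes n}$ and $A_n=\operatorname{End}_U(V^n)$. For an interval $I\subseteq[1,r]$, let $A_I$ be a copy of $A_{|I|}$, acting on the factors in $I$.

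**Definition.** Let $P_r^N$ be the algebra generated by the algebras $A_I$ with $|I|\le N$, subject to two kinds of relations:

- for $I\subseteq I'$, each element of $A_I$ equals its image in $A_{I'}$;
- for $I\cap I'=\emptyset$, the algebras $A_I$ and $A_{I'}$ commute.

We call $V$ **$N$-local** if the natural map $P_r^N\to A_r$ is an isomorphism for all $r$.

For an $N$-local module, translates of one finite list of generators and relations, together with distant commutation, present all the $A_r$.

### Previous results

Let $V_d$ be the simple $U_q(\mathfrak{sl}_2)$-module of highest weight $d$. For $d=1$, $A_r$ is the Temperley–Lieb algebra. For $d=2$, Lehrer and Zhang [LZ2] proved that $A_r$ is a Birman–Murakami–Wenzl (BMW) algebra modulo one idempotent on four strands. In particular, $V_2$ is 4-local over $\mathbb C(q^{1/2})$. Analogous theorems were later proved for the natural symplectic and orthogonal modules [HX, LZ3].

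For general $d$, generators [LZ1, FP], a cellular basis [ALZ] and a description as a quotient of a fused Hecke algebra [CP] are known. Crampé, Poulain d'Andecy, Vinet and Zaimi [CPVZ] found a presentation for $r=3$. They expected boundedly many strands to suffice for general $r$, and asked whether their relations, imposed on all adjacent triples, define a finite-dimensional algebra. In October 2026, Gainutdinov, Jacobsen and Li [GJL, §1.2] listed the presentation of $A_r$ for $d>2$ as open.

For the related monoidal category generated by the fundamental modules, presentations are known in rank at most two [Ku] and in types $A$, $C$ and $B$ [CKM, BERT, BER]. Subfactor planar algebras of finite depth are finitely presented [KT], but the categories considered here have infinitely many simple objects.

### New results

**Theorem A.** Let $K$ be a field of characteristic zero and $\mathfrak g$ a split semisimple Lie algebra. Let $U$ be $U(\mathfrak g)$, or $U_q(\mathfrak g)$ with $q\in K^\times$ not a root of unity. Every nonzero finite-dimensional $U$-module $V$ of type 1 is $N$-local, for some $N$ depending only on $\mathfrak g$ and the character of $V$.

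It follows that the monoidal category generated by the fundamental modules is finitely presented in every Lie type (Corollary 2.4). The proof does not give an explicit $N$. For $\mathfrak{sl}_2$ we find the optimal value, also in non-semisimple situations.

**Theorem B.** Let $d\ge1$, and let $R\neq0$ be a commutative $\mathbb Z[q^{\pm1/2}]$-algebra in which $[2d]!$ is invertible. The Weyl module of highest weight $d$ for quantum $\mathfrak{sl}_2$ over $R$ is 4-local. If $d\ge2$, then $P_r^3\to A_r$ is not an isomorphism for any $r\ge4$.

**Theorem C.** Let $V=V_d$ over $\mathbb C(q^{1/2})$. Let $Q_r$ be the quotient of the braid group algebra by the relations (4.1)–(4.4) below, which are those of [CPVZ]. Then $Q_r$ is finite-dimensional, and
$$A_r\cong Q_r/(\Phi)\qquad(r\ge4),$$
where $\Phi\in Q_4$ is the explicit element (4.7). The ideal $(\Phi)$ is also generated by a single idempotent of $Q_4$.

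For $d=2$, $Q_r$ is the BMW algebra of [LZ2], because the BMW relations involve three strands and $BMW_3\cong A_3$. So Theorem C extends the main theorem of [LZ2] to all $d$, with a different formula for the generator.

## 2. Arbitrary quantum groups

In this section all modules are finite-dimensional of type 1. They form a semisimple category. The simple objects $L(\mu)$ are absolutely simple and have the Weyl characters. Put
$$\Gamma=\{(n,\mu): L(\mu)\text{ occurs in }V^n\}.$$

**Lemma 2.1.** $\Gamma$ is a finitely generated additive monoid. Hence every infinite sequence $x_1,x_2,\dots$ in $\Gamma$ has $i<j$ with $x_j-x_i\in\Gamma$.

*Proof.* Since $\Gamma$ depends only on characters, we may work with the simply connected complex group $G$. Let $S=\operatorname{Sym}(V\otimes\mathbb C^{\dim V})$. By Schur–Weyl duality and the Cauchy formula, the same nonzero Schur functors of $V$ occur in $V^n$ and in the degree $n$ part of $S$.

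So $\Gamma$ is the set of pairs (degree, weight) occurring in the algebra of invariants in $S$ of a maximal unipotent subgroup of $G$. This algebra is a domain, and it is finitely generated by the Hadžiev–Grosshans theorem [Gr, Theorem 9.4]. This proves the first assertion. The second follows from Dickson's lemma. ∎

Let $v_\mu\in L(\mu)$ be a highest weight vector. Let $v_\mu^*$ be the functional that is $1$ on $v_\mu$ and vanishes on the other weight spaces. For an intertwiner $x:L(\nu)\otimes X\to L(\mu)\otimes X$, define a linear map $\langle x\rangle:X\to X$ by
$$\langle x\rangle w=(v_\mu^*\otimes1)\,x(v_\nu\otimes w).$$
It is homogeneous of weight $\nu-\mu$. The next lemma is a form of the classical fact that an intertwiner is determined by its highest matrix coefficient.

**Lemma 2.2.** The map $x\mapsto\langle x\rangle$ is injective.

*Proof.* Suppose $\langle x\rangle=0$. The functional $v_\mu^*$ is a homomorphism onto a one-dimensional module for the negative Borel subalgebra. The subspace $v_\nu\otimes X$ generates $L(\nu)\otimes X$ over this subalgebra. Hence $v_\mu^*\otimes1$ kills the image of $x$.

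However, $v_\mu^*\otimes1$ kills no nonzero highest weight vector of $L(\mu)\otimes X$. Indeed, a component of such a vector whose weight in the first factor is maximal is killed by every $E_i\otimes1$, and so lies in $v_\mu\otimes X$. Thus $x=0$. ∎

The key step is the following noetherian property. The use of Dickson's lemma is in the spirit of representation stability [SS].

**Proposition 2.3.** Let $X$ be a module. For $n\ge0$ let $S_n\subseteq\operatorname{End}_U(V^n\otimes X)$ be an $A_n$-sub-bimodule, with $1_V\otimes S_n\subseteq S_{n+1}$. Then there is $m\ge1$ such that
$$S_n=A_n(1_{V^{n-m}}\otimes S_m)A_n\qquad(n\ge m).$$
One can choose $m$ to depend only on $\Gamma$ and the numbers $s(n,\mu,\nu)=\dim fS_ng$, where $f,g\in A_n$ are primitive idempotents with images $L(\mu),L(\nu)$.

*Proof.* Primitive idempotents with isomorphic images are conjugate, so $s$ is well defined. By Lemma 2.2, $s\le(\dim X)^2$, and $s=0$ unless $\nu-\mu$ is one of the finitely many weights of $X\otimes X^*$.

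Let $(k,\gamma)\in\Gamma$, and choose an idempotent $c\in A_k$ with image $L(\gamma)$. Let $f'\le c\otimes f$ and $g'\le c\otimes g$ be the projections onto the Cartan components $L(\gamma+\mu)$ and $L(\gamma+\nu)$. Define
$$\tau:fS_ng\to f'S_{n+k}g',\qquad \tau(x)=f'(1_{V^k}\otimes x)g'.$$
Use the highest weight vectors $v_\gamma\otimes v_\mu$ and $v_\gamma\otimes v_\nu$ of the Cartan components. On $L(\gamma)\otimes L(\mu)$ we have $v_{\gamma+\mu}^*f'=v_\gamma^*\otimes v_\mu^*$. Hence $\langle\tau(x)\rangle=\langle x\rangle$, and $\tau$ is injective.

Call a triple $(n,\mu,\nu)$ with $s(n,\mu,\nu)>0$ *old* if, for some $(k,\gamma)\in\Gamma$ with $k\ge1$, the number $s(n-k,\mu-\gamma,\nu-\gamma)$ is defined and equals $s(n,\mu,\nu)$. Otherwise call it *new*. For an old triple the corresponding $\tau$ is bijective, so $fS_ng\subseteq A_n(1_V\otimes S_{n-1})A_n$.

There are only finitely many new triples. Otherwise infinitely many would have the same value of $s$ and the same $\nu-\mu$. By Lemma 2.1, two of their pairs $(n,\mu)$ would differ by a nonzero element of $\Gamma$, and one of these two triples would be old.

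Choose $m\ge1$ at least as large as the $n$ of every new triple. Then $S_n=A_n(1_V\otimes S_{n-1})A_n$ for $n>m$, and the result follows by induction. ∎

### Proof of Theorem A

We apply Proposition 2.3 three times.

*Step 1.* Take $X=V$ and $S_n=A_{n+1}$. We obtain $m$ such that
$$A_{n+1}=A_n\,A_{[n-m+1,n+1]}\,A_n\qquad(n\ge m).\tag{2.1}$$

*Step 2.* Take $X=W:=V^m$ and $S_n=A_{n+m}$. We obtain $m'$ such that
$$A_n=A_{n-m}\,A_{[n-m-m'+1,n]}\,A_{n-m}\qquad(n\ge m+m').\tag{2.2}$$

*Step 3.* For $n\ge m$ put $T_n=A_n\otimes_{A_{n-m}}A_n$ and $F_n=T_n\otimes_KA_{m+1}$. By (2.1), the bimodule map
$$\varphi_n:F_n\to A_{n+1},\qquad a\otimes b\otimes x\mapsto a\,(1_{V^{n-m}}\otimes x)\,b$$
is onto. Tensoring $a$ and $b$ on the left with $1_V$ defines a shift $F_n\to F_{n+1}$, which maps $\ker\varphi_n$ into $\ker\varphi_{n+1}$.

To apply the proposition to these kernels we use Jones's basic construction [Jo]. Put $Y=V^{n-m}$ and $Z=V^n\otimes W^*$. The module $W^*$ is both a left and a right dual of $W$. Duality therefore identifies $A_n$ with $\operatorname{Hom}_U(Y,Z)$ and with $\operatorname{Hom}_U(Z,Y)$. By semisimplicity, composition
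$$T_n\cong\operatorname{Hom}_U(Y,Z)\otimes_{\operatorname{End}_U(Y)}\operatorname{Hom}_U(Z,Y)\longrightarrow\operatorname{End}_U(Z)$$
is injective. It is a bimodule map and commutes with shifts. So $F_n$ embeds block-diagonally in $\operatorname{End}_U(V^n\otimes X)$, where $X$ is a sum of $\dim A_{m+1}$ copies of $W^*$.

Take $S_n=\ker\varphi_n$ for $n\ge m$, and $S_n=0$ otherwise. We obtain $m''\ge m$ such that
$$\ker\varphi_n\text{ is generated as a bimodule by the shift of }\ker\varphi_{m''}\qquad(n\ge m'').\tag{2.3}$$

In all three steps the numbers $s$ are determined by tensor product multiplicities. In Step 3 this holds because $\varphi_n$ is onto. Thus
$$N=\max(m+m'+1,\;m''+1)$$
depends only on $\mathfrak g$ and the character of $V$.

*Step 4.* We prove $P_r^N\cong A_r$ by induction. It is clear for $r\le N$. Let $r=n+1>N$ and $P=P_{n+1}^N$. By induction we have a homomorphism $A_n=P_n^N\to P$. We denote algebras and their images in $P$ by the same letters. Put $L=A_{[n-m+1,n+1]}$.

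By (2.1), applied inside the last interval of length $N$, the algebra $P$ is generated by $A_n$ and $L$. The algebra $L$ commutes with $A_{n-m}$. Hence (2.2) gives
$$LA_nL\subseteq A_{n-m}\,A_{[n-m-m'+1,n+1]}\,A_{n-m}\subseteq A_nLA_n.$$
The last inclusion is (2.1) inside an interval of length $m+m'+1\le N$. It follows that $P=A_nLA_n$.

So $\varphi_n$ factors as $F_n\to P\to A_{n+1}$, with the first map onto. The shift of $\ker\varphi_{m''}$ consists of relations in an interval of length $m''+1\le N$, and these hold in $P$. By (2.3), the first map kills $\ker\varphi_n$. Therefore $P\to A_{n+1}$ is bijective. ∎

### Two consequences

**Corollary 2.4.** Let $X_1,\dots,X_p$ be $U$-modules. Let $\mathcal D$ be the category whose objects are words in the $X_i$ and whose morphisms are all intertwiners between the corresponding tensor products. Then $\mathcal D$ is finitely presented as a $K$-linear monoidal category.

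*Proof.* Let $X_0$ be the trivial module. Choose $N\ge2$ such that $V=X_0\oplus\dots\oplus X_p$ is $N$-local. Let $\widetilde{\mathcal D}$ have the same objects as $\mathcal D$, and generators $[f]$ for the morphisms $f$ between words of length at most $N$. Impose linearity and the relations $[1]=1$, $[fg]=[f][g]$ and $[f\otimes g]=[f]\otimes[g]$, whenever all the symbols are defined. After choosing bases, this is a finite presentation. Let $F:\widetilde{\mathcal D}\to\mathcal D$ be the natural functor.

For $\mathbf i\in\{0,\dots,p\}^r$, let $w(\mathbf i)$ be the word obtained by deleting the zeros. Then $A_r=\bigoplus_{\mathbf i,\mathbf j}\operatorname{Hom}_{\mathcal D}(w(\mathbf i),w(\mathbf j))$. Define $\widetilde A_r$ in the same way from $\widetilde{\mathcal D}$. The relations give a homomorphism $\iota:A_r=P_r^N\to\widetilde A_r$ with $F\iota=1$. So $F$ is full.

If $w(\mathbf i)=w(\mathbf j)$, the identity morphism in position $(\mathbf i,\mathbf j)$ lies in the image of $\iota$. Indeed, it is a product of exchanges of a zero with an adjacent letter. Any morphism $f$ of $\widetilde{\mathcal D}$ is a linear combination of composites of morphisms $1\otimes[g]\otimes1$. Padding all the words involved with zeros, we get $f=\iota(a)$ for some large $r$ and some $a\in A_r$. If $Ff=0$, then $a=0$. So $F$ is faithful. ∎

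**Corollary 2.5.** Over any base ring $R$, suppose that $V$ is $N$-local with $N\ge3$, and that the $R$-matrix representation $\eta_n:R\,\mathrm{Br}_n\to A_n$ is onto for $n\le N$. Then for all $r\ge N$, $\eta_r$ is onto and its kernel is generated by $\ker\eta_N$.

*Proof.* Put $C=R\,\mathrm{Br}_r/(\ker\eta_N)$. The braid subgroups of intervals of equal length are conjugate. So there are compatible homomorphisms $A_I\to C$ for $|I|\le N$, which give a surjection $P_r^N\to C$. Its composite with $C\to A_r$ is an isomorphism. ∎

For generic $q$, the surjectivity hypothesis holds for every $V_d$ and for the 7-dimensional module of type $G_2$ [LZ1]. For $V_d$, Theorem B allows $N=4$. The cokernels of $\eta_2,\eta_3,\eta_4$ vanish after inverting one nonzero Laurent polynomial. Hence the conclusion holds for all but finitely many complex $q$, roots of unity included, and the exceptional set is independent of $r$.

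## 3. Four strands for $\mathfrak{sl}_2$

Let $R$ and $V$ be as in Theorem B.

### 3.1 Diagrams

We work in the Temperley–Lieb category over $R$ with loop value $[2]$. Diagrams are read upwards, and $*$ is reflection in a horizontal line. An integer $t$ also denotes the object of $t$ strands. Let $p_n$ be the Jones–Wenzl idempotent and $V_n$ its image. By [ALZ, Theorem 1.1 and Proposition 3.1],
$$A_r=p_d^{\otimes r}\,TL_{rd}\,p_d^{\otimes r},$$
compatibly with tensor products. So we may take $V=V_d$ in this category.

The boundary points of $V^n$ form $n$ *blocks* of size $d$. A diagram is *reduced* if no arc has both ends in one block. With projectors attached, the reduced diagrams form bases of the morphism spaces between the objects $V^n$ and $t$. Indeed, the projectors kill the other diagrams, and they change a reduced diagram only by non-reduced ones. A diagram is *monic* if all its bottom points lie on through strings.

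We use two standard formulas. Let $h_j$ be the Temperley–Lieb generators. The first formula is the single clasp expansion [FK]:
$$p_n=(p_{n-1}\otimes1)\sum_{j=1}^n(-1)^{n-j}\frac{[j]}{[n]}\,h_{n-1}h_{n-2}\cdots h_j.\tag{3.1}$$
The second comes from the theta net evaluation [KL]. Join the two projectors of $p_a\otimes p_b$ by $s$ nested cups below and $s$ nested caps above. Modulo diagrams with fewer through strings, the result is the identity of $a+b-2s$ strands times
$$c_s(a,b)=\begin{bmatrix}a+b-s+1\\s\end{bmatrix}\Big/\left(\begin{bmatrix}a\\s\end{bmatrix}\begin{bmatrix}b\\s\end{bmatrix}\right).\tag{3.2}$$
If $[a+b-2s]!$ is invertible, the result is exactly $c_s(a,b)\,p_{a+b-2s}$. For $a,b\le d$, the scalar $c_s(a,b)$ is a unit of $R$.

For $0\le k\le d$, let $u_i^{(k)}$ be the diagram with $k$ nested cups and $k$ nested caps between blocks $i$ and $i+1$. These elements form a basis of $B_i:=A_{[i,i+1]}$, and $u_i^{(0)}=1$. Put $e_i=u_i^{(d)}$. Since $e_ie_{i\pm1}e_i=e_i$, all the $e_i$ generate the same ideal, already in $P_r^3$.

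Let $A_r^{\ge s}$ be the ideal spanned by the reduced diagrams with at least $s$ cups.

### 3.2 The ideal generated by the $e_i$

**Lemma 3.1.** Let $n\ge2$, $0\le t\le nd$ and $t\equiv nd\pmod2$. There are $\alpha_t:t\to V^n$ and $\beta_t:V^n\to t$ such that $\beta_t\alpha_t\equiv1$ modulo diagrams with fewer than $t$ through strings.

*Proof.* For $n=2$ use (3.2). Taking tensor products, the claim for $(n,t)$ implies it for $(n+1,t+d)$ and for $(n+2,t)$. This leaves only the case $n=3$, $t<d$. Then $a=d-t$ is even, so $V_a$ is a summand of $V^2$ by (3.2). Apply (3.2) to $V_a\otimes V_d$ with $s=a$. ∎

**Lemma 3.2.** For $r\ge4$, the map
$$A_{r-1}\otimes_{A_{r-2}}A_{r-1}\to A_r,\qquad a\otimes b\mapsto ae_{r-1}b$$
is injective, with image $A_r^{\ge d}$.

*Proof.* Put $Y=V^{r-2}$ and $Z=V^r$. Bending the last block identifies the map with composition
$$\operatorname{Hom}(Y,Z)\otimes_{\operatorname{End}Y}\operatorname{Hom}(Z,Y)\to\operatorname{End}Z.$$
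Take $\alpha_t,\beta_t$ from Lemma 3.1 for $Y$. Consider the tensors $S\beta_t\otimes\alpha_tT^*$, where $t\le(r-2)d$ and $S,T:t\to Z$ are reduced monic diagrams. Their images are $ST^*$ plus terms with fewer through strings, so the images form a basis of $A_r^{\ge d}$. It remains to show that these tensors span.

Let $G_t$ be the span of the tensors $a\otimes b$ in which $a$ or $b$ factors through at most $t$ strands. Then $G_t=0$ for $t<0$, and $G_{(r-2)d}$ is everything. If $a=a'a''$ factors through $t$, then modulo $G_{t-2}$,
$$a\otimes b\equiv a'\beta_t\alpha_ta''\otimes b=a'\beta_t\otimes\alpha_ta''b.$$
Expand $a'$ and $(a''b)^*$ in reduced diagrams. The non-monic terms contribute elements of $G_{t-2}$, and the other terms are of the required form. The case where $b$ factors through $t$ is symmetric. Induction on $t$ finishes the proof. ∎

### 3.3 The quotient

For $\mathbf k=(k_2,\dots,k_{r-1})$ put $m_{\mathbf k}=u_{r-1}^{(k_{r-1})}\cdots u_2^{(k_2)}$. Call $\mathbf k$ *$s$-admissible* if $s\ge k_2\ge\dots\ge k_{r-1}\ge0$.

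**Lemma 3.3.** For $r\ge3$ and $0\le s\le d$, the elements
$$m_{\mathbf k}\,u_1^{(s)}\,m_{\mathbf l}^*\qquad(\mathbf k,\mathbf l\ \text{$s$-admissible})\tag{3.3}$$
form a basis of $A_r^{\ge s}/A_r^{\ge s+1}$. Those with $\mathbf l=0$ span the image of $A_ru_1^{(s)}$.

*Proof.* Consider a reduced monic diagram with $s\le d$ cups. A cup joining non-adjacent blocks would enclose a whole block, and hence $d$ further cups. So all cups join adjacent blocks. The diagrams are therefore the $v(s_1,\dots,s_{r-1})$ with $s_i$ cups between blocks $i$ and $i+1$, where $\sum s_i=s$.

Let $a=s_{i-1}$ and $k\le a$. We claim that, modulo non-monic diagrams,
$$u_i^{(k)}\,v(\dots,a,0,\dots,0)\equiv\pm\frac{[a][a-1]\cdots[a-k+1]}{[d][d-1]\cdots[d-k+1]}\;v(\dots,a-k,k,0,\dots,0).\tag{3.4}$$
All strands of block $i+1$ are through strings, so its projector may be dropped. Apply the innermost cap of $u_i^{(k)}$, and expand the projector of block $i$ by (3.1). The $j$th term joins strands $j$ and $j+1$, counted from the left of block $i$, below a projector $p_{d-1}$. There are three cases.

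- If $j<a$, this creates an arc inside block $i-1$, and the term vanishes.
- If $j>a$, this joins two through strings, and the term is non-monic.
- If $j=a$, this removes one cup, with coefficient $\pm[a]/[d]$.

Repeat with $(d-1,a-1)$ in place of $(d,a)$, and so on, $k$ times in all. Then attach the $k$ cups of $u_i^{(k)}$. This proves (3.4).

Put $v=v(s,0,\dots,0)$. By (3.4), for $s$-admissible $\mathbf k$ the element $m_{\mathbf k}v$ is congruent to a unit multiple of $v(s-k_2,k_2-k_3,\dots,k_{r-1})$. Each diagram arises exactly once. Since $u_1^{(s)}=vv^*$, both assertions follow. ∎

**Lemma 3.4.** $A_{n+1}=A_nB_nA_n$ for $n\ge3$. In particular, $P_r^3\to A_r$ and $P_r^3\to P_r^4$ are onto.

*Proof.* We use the argument familiar from Hecke algebras. Suppose that unital subalgebras $B_i$ of some algebra commute for $|i-j|\ge2$ and satisfy
$$B_{i+1}B_iB_{i+1}\subseteq B_iB_{i+1}B_i.\tag{3.5}$$
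Let $C_n$ be generated by $B_1,\dots,B_{n-1}$. Then $C_{n+1}=C_nB_nC_n$, because by induction
$$B_nC_nB_n=C_{n-1}B_nB_{n-1}B_nC_{n-1}\subseteq C_nB_nC_n.$$

By Lemma 3.3, the $B_i$ generate $A_{n+1}/A_{n+1}^{\ge d}$. The left-right mirror image of that lemma for three blocks gives (3.5) in this quotient. Finally, $A_{n+1}^{\ge d}=A_ne_nA_n$ by Lemma 3.2. ∎

**Lemma 3.5.** Let $r\ge4$ and let $\bar P$ be a quotient of $P_r^3$. Let $J_s$ be the ideal of $\bar P$ generated by the $u_1^{(t)}$ with $t\ge s$. Assume:

(a) $A_I^{\ge d}$ maps to zero for every interval $I$ of length 3;

(b) $u_1^{(s)}u_3^{(k)}\in J_{s+1}$ for $0\le s<d$ and $k\ge1$.

Then $\bar P$ is spanned by the elements (3.3) with $s<d$.

*Proof.* By (a) and Lemma 3.3 for three blocks,
$$\text{the image of }A_{[i,i+2]}^{\ge k}\text{ is spanned by the }u_{i+1}^{(a)}u_i^{(b)}u_{i+1}^{(c)}\text{ with }b\ge k,\ a\le b,\ c\le b.\tag{3.6}$$
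So the $B_i$ generate $\bar P$, we have $B_iB_{i+1}B_i\subseteq B_{i+1}B_iB_{i+1}$, and $A_{[1,3]}^{\ge s}$ maps into $J_s$. Also $J_0=\bar P$ and $J_d=0$.

Fix $s<d$, and let $w$ be the class of $u_1^{(s)}$ in the bimodule $J_s/J_{s+1}$. We first show that
$$u_i^{(k)}w=0\qquad(i\ge3,\ k\ge1).\tag{3.7}$$
For $i=3$ this is (b). For $i\ge3$, (3.6) writes $u_{i+1}^{(k)}w$ as a combination of elements $u_{i+1}^{(a)}\,(u_i^{(b)}w)\,u_{i+1}^{(c)}$ with $b\ge1$. So (3.7) follows by induction.

Next we show that $M=B_{r-1}\cdots B_2w$ is a left submodule. It is stable under $B_{r-1}$. It is stable under $B_1$, since $A_{[1,3]}w=B_2w$ by the last assertion of Lemma 3.3. For $2\le i\le r-2$, move $B_i$ to the right and use $B_iB_{i+1}B_i\subseteq B_{i+1}B_iB_{i+1}$. The last factor $B_{i+1}$ commutes with $B_{i-1},\dots,B_2$, and acts on $w$ by scalars by (3.7). Thus $\bar Pw=M$, which is spanned by the $m_{\mathbf k}w$ with $\mathbf k\in\{0,\dots,d\}^{r-2}$.

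We now reduce to admissible $\mathbf k$. If $k_2>s$, then $u_2^{(k_2)}\in J_{s+1}$, and $m_{\mathbf k}w=0$. If $k_{i+1}>k_i$ for some $i\ge2$, expand $u_{i+1}^{(k_{i+1})}u_i^{(k_i)}$ by (3.6) with $k=k_{i+1}$. The terms with $c>0$ vanish by (3.7). In the other terms $k_2,\dots,k_{i-1}$ are unchanged and $k_i$ has increased. So $\mathbf k$ increases lexicographically within a finite set, and the process terminates.

Hence $\bar Pw$ is spanned by the $m_{\mathbf k}w$ with $\mathbf k$ $s$-admissible. The symmetric argument applies to $w\bar P$. Therefore $J_s/J_{s+1}=\bar Pw\bar P$ is spanned by (3.3). ∎

### 3.4 The induction

**Proposition 3.6.** Let $r\ge4$, and let $P$ be a quotient of $P_r^3$ through which the map to $A_r$ factors. Assume:

1. the image $P'$ of $P_{r-1}^3$ in $P$ maps isomorphically onto $A_{r-1}$, and $P$ is generated by $P'$ and $B_{r-1}$;
2. $A_{r-1}=A_{r-2}B_{r-2}A_{r-2}$;
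3. $P/(e_1)$ satisfies (a) and (b) of Lemma 3.5.

Then $P\to A_r$ is an isomorphism.

*Proof.* Identify $P'$ with $A_{r-1}$ and put $e=e_{r-1}$. Bending gives $\operatorname{Hom}(V,V^3)\cong A_2$, and hence the three-block relation $A_{[r-2,r]}e=B_{r-2}e$. Since $A_{r-2}$ commutes with $B_{r-1}$, we have in $P$
$$B_{r-1}A_{r-1}e=A_{r-2}\,B_{r-1}B_{r-2}e\,A_{r-2}\subseteq A_{r-2}B_{r-2}A_{r-2}\,e=A_{r-1}e.$$
So $Pe=A_{r-1}e$, and symmetrically $eP=eA_{r-1}$. The ideal $PeP=A_{r-1}eA_{r-1}$ is therefore a quotient of $A_{r-1}\otimes_{A_{r-2}}A_{r-1}$. By Lemma 3.2 it maps isomorphically onto $A_r^{\ge d}$.

By Lemmas 3.5 and 3.3, $P/PeP$ has a spanning set that maps to a basis of $A_r/A_r^{\ge d}$. So the map of quotients is also an isomorphism. ∎

### Proof of Theorem B

We have $P_r^4=A_r$ for $r\le4$. For $r\ge5$, apply Proposition 3.6 to $P=P_r^4$. Conditions 1 and 2 follow from the induction hypothesis and Lemma 3.4.

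For condition 3, Lemma 3.2 shows that $A_I^{\ge d}$ vanishes in $P/(e_1)$ whenever $|I|=4$. This gives (a). For $k\ge1$, the diagram $u_1^{(s)}u_3^{(k)}$ lies in $A_4^{\ge s+1}$. So Lemma 3.3 for four blocks gives (b). This proves 4-locality.

For optimality, let $d\ge2$ and $t_i=[d]\,u_i^{(1)}$. In $A_3/A_3^{\ge2}$, formulas (3.2), (3.4) and the mirror image of (3.4) give
$$t_i^2=\delta t_i,\qquad t_1t_2t_1=t_1,\qquad t_2t_1t_2=t_2,\qquad\text{where }\delta=[2d]/[d].$$
By Lemma 3.3 this quotient has basis $1,t_1,t_2,t_1t_2,t_2t_1$, so it is $TL_3(\delta)$. We obtain a homomorphism $P_r^3\to TL_r(\delta)$ that kills every $u_i^{(k)}$ with $k\ge2$ but does not kill $t_1t_3$.

In $A_r$, however, $t_1t_3$ lies in $A_r^{\ge2}$. By Lemmas 3.2 and 3.3, this ideal is generated by the $u_1^{(k)}$ with $k\ge2$. So $P_r^3\to A_r$ is not an isomorphism. ∎

## 4. The explicit presentation

Now let $V=V_d$ over $K=\mathbb C(q^{1/2})$.

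### 4.1 The three-strand relations

Put $\chi_t=q^{t+1}+q^{-t-1}$ and $\rho_j=(-1)^jq^{j(j+1)}$. Start from the braid group algebra on $\sigma_1,\dots,\sigma_{r-1}$, and impose
$$\prod_{j=0}^d(\sigma_i-\rho_j)=0.\tag{4.1}$$
Define
$$\pi_{i,2j}=\prod_{0\le k\le d,\;k\ne j}\frac{\sigma_i-\rho_k}{\rho_j-\rho_k},\qquad x_i=\sum_{j=0}^d\chi_{2j}\,\pi_{i,2j},\qquad y_i=\sigma_ix_{i+1}\sigma_i^{-1},$$
$$\kappa_i=\frac{q\,x_ix_{i+1}-q^{-1}x_{i+1}x_i}{(q-q^{-1})\chi_d}+\frac{\chi_0}{\chi_d}\,y_i-\chi_d.$$
The algebra $Q_r$ is obtained by also imposing, for $1\le i\le r-2$,
$$\kappa_i\sigma_i=\sigma_i\kappa_i,\qquad\kappa_i\sigma_{i+1}=\sigma_{i+1}\kappa_i,\tag{4.2}$$
$$\begin{aligned}&\chi_d(\kappa_i+\chi_d)(qx_i+q^{-1}x_{i+1}+qy_i)-q^2x_i^2-q^{-2}x_{i+1}^2-q^2y_i^2-q\,x_ix_{i+1}y_i\\&\qquad=\kappa_i(\kappa_i+\chi_d^3)+3\chi_d^2-\chi_0^2,\end{aligned}\tag{4.3}$$
$$\pi_{i,0}\,x_{i+1}\,\pi_{i,0}=\frac{\chi_d^2}{\chi_0}\,\pi_{i,0}.\tag{4.4}$$

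We use the following results of [CPVZ] (Theorem 2.2, Corollary 2.4 and Propositions 3.1, 4.1, 4.2), rewritten with highest weights in place of spins.

- Sending $\sigma_i$ to the rescaled $R$-matrix gives $Q_3\cong A_3$. The element $\pi_{i,a}$ is the projection onto $V_a\subseteq V^2$, and $\kappa_1$ acts on $V_\lambda\subseteq V^3$ by $\chi_\lambda$.
- We have $\pi_{1,a}x_2\pi_{1,b}=0$ for $|a-b|>2$.
- We have $\pi_{1,2j-2}\,x_2\,\pi_{1,2j}\,x_2\,\pi_{1,2j-2}=F_j(\kappa_1)\pi_{1,2j-2}$, where
$$F_j(\kappa)=-\frac{[d+1-j][d+1+j]}{(q^j+q^{-j})^2[2j-1][2j+1]}\,(\kappa-\chi_{d-2j})(\kappa-\chi_{d+2j}).$$

The first statement implies $Q_r=P_r^3$.

### 4.2 The four-strand relation

Let $\lambda$ and $\mu$ range over the non-negative integers $3d,3d-2,\dots$. Define
$$z_\lambda=\prod_{\mu\ne\lambda}\frac{\kappa_1-\chi_\mu}{\chi_\lambda-\chi_\mu},\qquad f_\lambda=z_\lambda\,\pi_{1,|\lambda-d|}.$$
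The $z_\lambda$ are the primitive central idempotents of $A_3$, and $f_\lambda$ is a primitive idempotent with image $V_\lambda$. For $\lambda\ge d$ and $0\le j\le d$ put
$$\theta_j(\lambda)=\frac{[j][\lambda+d+1-j]}{[\lambda][d]}.$$
Also put $u=\sum_{j=0}^d\theta_j(d)\,\pi_{3,2d-2j}$ and $e_3=[d+1]\,\pi_{3,0}$. The latter agrees with the notation of §3.

For $\lambda>d$ set
$$\Phi_\lambda=\prod_{j=0}^d\bigl(f_\lambda uf_\lambda-\theta_j(\lambda)f_\lambda\bigr).\tag{4.5}$$
For $\lambda<d$ set $b=d-\lambda$, $n_k=\prod_{j=b/2+1}^{b/2+k}F_j(\chi_\lambda)$, and
$$\Phi_\lambda=f_\lambda-\sum_{k=0}^{\lambda}\frac{[b+2k+1]}{[\lambda+1]\,n_k}\;f_\lambda\,x_2^k\,\pi_{1,b+2k}\,e_3\,x_2^k\,f_\lambda.\tag{4.6}$$
The factors of $n_k$ are nonzero, since $d-\lambda<2j\le d+\lambda$. Finally, set
$$\Phi=\sum_{\lambda\ne d}\Phi_\lambda.\tag{4.7}$$

**Lemma 4.1.** $\Phi$ acts as zero on $V^4$.

*Proof.* A cap between $V_a$ and $V_b$ sends the diagram with $j$ cups to a multiple of the diagram with $j-1$ cups in $V_{a-1}\otimes V_{b-1}$. By (3.2), the multiple is
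$$\frac{c_j(a,b)}{c_{j-1}(a-1,b-1)}=\frac{[j][a+b+1-j]}{[a][b]}.$$
The right side is therefore the eigenvalue of the one-cup, one-cap diagram on $V_{a+b-2j}\subseteq V_a\otimes V_b$, also for $j=0$. In particular, $u=u_3^{(1)}$.

Let $\lambda>d$. The image of $f_\lambda$ is the Cartan component of $V_{\lambda-d}\otimes V$. The projector $p_\lambda$ absorbs $p_{\lambda-d}\otimes p_d$. Hence $f_\lambda uf_\lambda$ is the one-cup, one-cap diagram on $V_\lambda\otimes V$. It is diagonalisable with eigenvalues $\theta_j(\lambda)$, so $\Phi_\lambda$ acts as zero.

Let $\lambda<d$, $a=b+2k$ and $g=z_\lambda\pi_{1,a}$. Taking the partial trace of $g$ gives
$$e_3ge_3=\frac{[\lambda+1]}{[a+1]}\,\pi_{1,a}e_3.$$
So $\frac{[a+1]}{[\lambda+1]}ge_3g$ is a nonzero idempotent that factors through $V_a$. It is therefore the projection of $(\operatorname{im}g)\otimes V\cong V_\lambda\otimes V$ onto its summand $V_a$.

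The elements $\pi_{1,a}x_2^kf_\lambda$ and $n_k^{-1}f_\lambda x_2^k\pi_{1,a}$ are inverse isomorphisms between the images of $f_\lambda$ and $g$, by the results quoted in §4.1. Thus the $k$th summand in (4.6) is the projection of $(\operatorname{im}f_\lambda)\otimes V$ onto $V_{b+2k}$. By the Clebsch–Gordan rule, these projections sum to $f_\lambda$. ∎

**Lemma 4.2.** $A_3=B_1B_2B_1$.

*Proof.* We use recoupling theory [KL]. The space $\pi_{1,a}A_3\pi_{1,b}\cong\operatorname{Hom}(V_b\otimes V,V_a\otimes V)$ has a basis of H-shaped networks. They are indexed by the labels $c$ of the horizontal edge for which $(a,b,c)$ and $(d,d,c)$ are admissible.

For such $c$, let $H_c\in B_2$ be the H-shaped network with four outer labels $d$ and horizontal label $c$. Contracting a triangle shows that $\pi_{1,a}H_c\pi_{1,b}$ is the $c$th basis element times a nonzero scalar times an admissible tetrahedral net. It suffices to show that such a net is nonzero.

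Up to a nonzero factor, and the substitution $q\mapsto-q$, its value is the non-empty sum
$$\sum_{\max a_i\le z\le\min b_j}\frac{(-1)^z[z+1]!}{\prod_{i=1}^4[z-a_i]!\,\prod_{j=1}^3[b_j-z]!},$$
where the integers $a_i,b_j$ satisfy $\sum a_i=\sum b_j$ [KL]. We make the standard comparison of degrees in $q$. Since $\deg[n]=n-1$, the ratio of the terms for $z+1$ and $z$ has degree
$$(z+1)+\sum_j(b_j-z-1)-\sum_i(z-a_i)=2\sum_j(b_j-z)-2>0.$$
So the last term has strictly the largest degree, and the sum is nonzero. ∎

### Proof of Theorem C

By Lemma 4.2, (3.5) holds in $Q_r$. The argument of Lemma 3.4 shows that $Q_{n+1}$ is spanned by the image of $Q_n\otimes B_n\otimes Q_n$. So every $Q_r$ is finite-dimensional.

Fix $n\ge1$. We prove that $P=Q_r/(\Phi^n)$ is isomorphic to $A_r$ for $r\ge4$, by induction starting from $Q_3=A_3$. By Lemma 4.1, $P$ maps to $A_r$. Condition 1 of Proposition 3.6 holds by induction, and condition 2 holds by Lemmas 3.4 and 4.2. It remains to check (a) and (b) of Lemma 3.5 in $\bar P=P/(e_1)$. Since $\Phi_\lambda\in z_\lambda Q_4z_\lambda$, we have $\Phi_\lambda^n=z_\lambda\Phi^n=0$ in $P$.

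*Condition (a).* For $\lambda<d$, (4.6) gives $f_\lambda=0$ in $\bar P$. Also $f_d=\pi_{1,0}=0$. Each $f_\lambda$ generates the simple block $z_\lambda A_3$. So $A_3^{\ge d}=\bigoplus_{\lambda\le d}z_\lambda A_3$ maps to zero. Conjugation by $\sigma_1\cdots\sigma_{r-1}$ sends $\sigma_i$ to $\sigma_{i+1}$ for $i\le r-2$. This gives (a) for the other triples.

*Condition (b).* Let $0\le s<d$, $\lambda=3d-2s$ and $\pi=\pi_{1,\lambda-d}$. We work modulo $J_{s+1}$. By (3.6), which uses only (a), the ideal $A_3^{\ge s+1}$ vanishes. So $z_\mu\equiv0$ for $\mu<\lambda$. Also $z_\mu\pi=0$ for $\mu>\lambda$. Hence $f_\lambda\equiv\pi$, which commutes with $u$. Multiplying $\Phi_\lambda^n=0$ by $\pi_{3,2d-2k}$ gives
$$\prod_{j=0}^d\bigl(\theta_k(d)-\theta_j(\lambda)\bigr)^n\;\pi\,\pi_{3,2d-2k}\equiv0.$$

We claim that the scalar is nonzero for $1\le k\le d$. Otherwise, for some $1\le j\le d$,
$$[j]\,[\lambda+d+1-j]\,[d]=[k]\,[2d+1-k]\,[\lambda].$$
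Comparing cyclotomic factors shows that the two multisets of integers agree. Since $\lambda+d+1-j>\lambda>k$, we must have $\lambda+d+1-j=2d+1-k$. Then $\lambda\in\{j,d\}$, which contradicts $\lambda>d$.

So $\pi\,\pi_{3,2d-2k}\equiv0$ for $k\ge1$. These idempotents $\pi_{3,2d-2k}$ have the same span as the $u_3^{(k)}$ with $k\ge1$. Moreover, $u_1^{(s)}$ is congruent to a multiple of $\pi$. This proves (b).

Thus $\Phi^n$ generates the kernel of $Q_r\to A_r$ for every $n\ge1$. The case $n=1$ is the stated presentation. For large $n$, the ideal generated by $\Phi^n$ in the finite-dimensional commutative algebra $K[\Phi]\subseteq Q_4$ is generated by an idempotent. That idempotent generates the kernel for every $r\ge4$. ∎

## References

- [ALZ] H. H. Andersen, G. I. Lehrer, R. B. Zhang, *Cellularity of certain quantum endomorphism algebras*, Pacific J. Math. 279 (2015); arXiv:1303.0984.
- [BER] E. Bodish, B. Elias, D. E. V. Rose, *Type B webs*, arXiv:2607.13252.
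- [BERT] E. Bodish, B. Elias, D. E. V. Rose, L. Tatham, *Type C webs*, arXiv:2103.14997.
- [CKM] S. Cautis, J. Kamnitzer, S. Morrison, *Webs and quantum skew Howe duality*, Math. Ann. 360 (2014).
- [CP] N. Crampé, L. Poulain d'Andecy, *Fused braids and centralisers of tensor representations of $U_q(gl_N)$*, Algebr. Represent. Theory 26 (2023).
- [CPVZ] N. Crampé, L. Poulain d'Andecy, L. Vinet, M. Zaimi, *Askey–Wilson braid algebra and centralizer of $U_q(\mathfrak{sl}_2)$*, arXiv:2206.11150.
- [FK] I. Frenkel, M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997).
- [FP] S. M. Flores, E. Peltola, *Generators, projectors, and the Jones–Wenzl algebra*, arXiv:1811.12364.
- [GJL] A. M. Gainutdinov, J. L. Jacobsen, Y. Li, *Cellular algebra of $A_2$ webs*, arXiv:2610.18801.
- [Gr] F. D. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Math. 1673, Springer, 1997.
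- [HX] J. Hu, Z. Xiao, *On tensor spaces for Birman–Murakami–Wenzl algebras*, J. Algebra 324 (2010).
- [Jo] V. F. R. Jones, *Index for subfactors*, Invent. Math. 72 (1983).
- [KL] L. H. Kauffman, S. Lins, *Temperley–Lieb Recoupling Theory and Invariants of 3-Manifolds*, Ann. of Math. Studies 134, 1994.
- [KT] V. Kodiyalam, S. Tupurani, *Universal skein theory for finite depth subfactor planar algebras*, Quantum Topol. 2 (2011).
- [Ku] G. Kuperberg, *Spiders for rank 2 Lie algebras*, Comm. Math. Phys. 180 (1996).
- [LZ1] G. I. Lehrer, R. B. Zhang, *Strongly multiplicity free modules for Lie algebras and quantum groups*, J. Algebra 306 (2006).
- [LZ2] G. I. Lehrer, R. B. Zhang, *On endomorphisms of quantum tensor space*, arXiv:0806.3807.
- [LZ3] G. I. Lehrer, R. B. Zhang, *The second fundamental theorem of invariant theory for the orthogonal group*, Ann. of Math. 176 (2012).
- [SS] S. V Sam, A. Snowden, *Gröbner methods for representations of combinatorial categories*, J. Amer. Math. Soc. 30 (2017).
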